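\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmfr}{Th\'eor\`eme}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{The spinorial Yamabe problem in dimension four\\ and the local index theorem\\[3mm]
\large Le probl\`eme de Yamabe spinoriel en dimension quatre\\ et le th\'eor\`eme de l'indice local}
\author{Claude}
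\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,g,\sigma)$ be a closed spin four-manifold without harmonic spinors. We prove that the
conformal infimum of the first positive Dirac eigenvalue, normalized by the volume, is strictly
below its value on the sphere as soon as the two halves of the Weyl tensor have different norms at
one point. The spinorial Yamabe problem therefore has a minimizer for an open and dense set of
metrics on every closed spin four-manifold of signature zero. The proof extends the mass
endomorphism to metrics which are not conformally flat, and shows that its divergence is twice the
$\widehat A$-form. We also obtain a generic result in dimension three, and a curvature criterion in
dimension $n\ge6$ which covers all non-flat Ricci-flat metrics with a parallel spinor.

\medskip
\noindent\textbf{R\'esum\'e.}
Sur une vari\'et\'e spinorielle ferm\'ee de dimension quatre sans spineur harmonique, l'in\'egalit\'e
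d'Aubin spinorielle est stricte d\`es que $|W^+|\ne|W^-|$ en un point. Le probl\`eme de Yamabe
spinoriel admet donc un minimiseur pour un ouvert dense de m\'etriques lorsque la signature est
nulle. Nous traitons aussi les m\'etriques g\'en\'eriques en dimension trois et, en dimension
$n\ge6$, les m\'etriques non plates qui portent un spineur parall\`ele.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Notons $\lmin^+$ et $\lmin^-$ les infima, sur les m\'etriques de volume un d'une classe conforme, des
valeurs absolues des premi\`eres valeurs propres positive et n\'egative de l'op\'erateur de Dirac $D$.
Ils ne d\'epassent jamais leur valeur $\Lambda_n$ sur la sph\`ere ronde.

\begin{thmfr}
Si $n=4$, si $D$ est inversible et si la forme de Pontryagin de $g$ n'est pas identiquement nulle,
alors $\lmin^+=\lmin^-<\Lambda_4$.
\end{thmfr}

Le th\'eor\`eme de l'indice local y tient le r\^ole que joue le th\'eor\`eme de la masse positive dans
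le probl\`eme de Yamabe : il emp\^eche l'endomorphisme de masse de s'annuler partout.

\section{Introduction}

Throughout, $(M,g,\sigma)$ is a closed connected spin manifold of dimension $n\ge3$ with Dirac
operator $D$. For $\tilde g\in[g]$, write $\lambda_1^+(\tilde g)$ and $\lambda_1^-(\tilde g)$ for the
positive and the negative Dirac eigenvalue closest to zero, and put
\[
\lmin^\pm(M,[g],\sigma)=\inf_{\tilde g\in[g]}|\lambda_1^\pm(\tilde g)|\,\Vol(M,\tilde g)^{1/n}.
\]
These numbers are positive \cite{Lott,A03}. They are at most
$\Lambda_n=\frac n2\,\omega_n^{1/n}$, their value on the unit sphere, whose volume we denote by
$\omega_n$ \cite{AHM04,AGHM}. The spinorial Yamabe problem asks when one has
\begin{equation}\label{plus}
\lmin^+(M,[g],\sigma)<\Lambda_n
\end{equation}
or
\begin{equation}\label{minus}
\lmin^-(M,[g],\sigma)<\Lambda_n .
\end{equation}

These inequalities have two main uses. Through Hijazi's inequality \cite{Hijazi}, each of them
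implies the strict inequality which solves the classical Yamabe problem. Moreover, Ammann \cite{A09}
proved that \eqref{plus} yields a $C^1$ spinor $\varphi$, smooth away from its zeros, with
\begin{equation}\label{eq}
D\varphi=\lmin^+\,|\varphi|^{\frac2{n-1}}\varphi,\qquad \|\varphi\|_{\frac{2n}{n-1}}=1,
\end{equation}
and that the generalized metric $|\varphi|^{4/(n-1)}g$ attains the infimum. Under \eqref{minus} the
same holds with $-\lmin^-$ in place of $\lmin^+$.

Ammann, Humbert and Morel \cite{AHM04,AHM06} considered conformally flat metrics with invertible $D$.
They introduced the mass endomorphism, the constant term of the Green function of $D$, and proved
\eqref{plus} when it has a positive eigenvalue. The mass endomorphism is a global object which can
vanish, and no analogue of the positive mass theorem was available for it. It is nonzero for generic
metrics among those which are flat near a given point, when such metrics with invertible $D$ exist
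\cite{Hermann,ADHH}. Metrics which are conformally flat somewhere form, however, a meagre set in the
$C^\infty$ topology. Isobe and Xu \cite{IX} obtained \eqref{plus} for certain perturbations of the
round metric. Inequality \eqref{plus} was announced in \cite{SX} for all metrics which are not
locally conformally flat in dimension $n\ge6$. Wei and Xu \cite{WX} have since pointed out a gap in
that proof: a term in the expansion has the unfavourable sign.

Two questions thus remain. What can take the place of the positive mass theorem? Is there a
dimension in which the problem can be solved for most metrics? Our main result answers both in
dimension four. There $W^\pm$ are the two halves of the Weyl tensor, with their Hilbert--Schmidt
norms as endomorphisms of $\Lambda^\pm$, so that the first Pontryagin form is
$p_1(g)=\frac1{4\pi^2}(|W^+|^2-|W^-|^2)\,v_g$.

\begin{theorem}\label{main}
Let $n=4$ and let $D$ be invertible. If $|W^+|\ne|W^-|$ at some point of $M$, then \eqref{plus} and
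\eqref{minus} hold. In particular $\lmin^+$ is attained by a generalized metric and \eqref{eq} has a
solution.
\end{theorem}

\begin{theorem}\label{generic}
Give the space of Riemannian metrics on $M$ the $C^\infty$ topology.
\begin{enumerate}
\item[(a)] If $n=4$ and $M$ has signature zero, the metrics satisfying \eqref{plus} and
\eqref{minus} form an open and dense set.
\item[(b)] If $n=3$, the metrics satisfying at least one of \eqref{plus}, \eqref{minus} form an open
and dense set.
\end{enumerate}
\end{theorem}

The curvature hypothesis of Theorem~\ref{main} is local, like Aubin's in dimension $n\ge6$, but the
proof is global, like Schoen's. We define a mass endomorphism $\alpha$ for every metric with
invertible $D$ in dimensions three and four. In dimension four it determines a vector field $j$, and
\begin{equation}\label{anomaly}
\diver j=-\frac1{48\pi^2}\big(|W^+|^2-|W^-|^2\big).
\end{equation}
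So $\alpha$ cannot vanish identically. Although the index of $D$ is zero, its density still carries
information. An identity of the form \eqref{anomaly} for the regularized chiral current is known in
physics as the chiral anomaly; see Fujikawa \cite{Fujikawa}, and B\"ar and Strohmaier \cite{BS} for a
rigorous Lorentzian treatment. What we add is that this current is the leading term in the energy of
a concentrating spinor.

In higher dimensions the same test spinors give a local criterion, with no assumption on $\ker D$.
We write $\|W\|^2=\sum W_{ijkl}^2$ in an orthonormal basis $(e_i)$.

\begin{theorem}\label{high}
Let $n\ge6$. Suppose that for some $p\in M$ and some unit spinor $a\in\Sigma_pM$,
\begin{equation}\label{crit}
3\sum_{k,l}\Big|\sum_{i,j}W_{ijkl}\,e_i\cdot e_j\cdot a\Big|^2<4\,\|W\|^2 .
\end{equation}
Then \eqref{plus} and \eqref{minus} hold. This applies to every non-flat metric which locally admits
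nonzero parallel spinors, in particular to non-flat Calabi--Yau, hyperk\"ahler, $G_2$ and
$\mathrm{Spin}(7)$ metrics.
\end{theorem}

\begin{remark}
The quadratic form behind \eqref{crit} is the sum of a scalar term and a Clifford four-form term.
Both terms appear in \cite{SX}. Wei and Xu \cite{WX} analysed their competition for the model metrics
of a blow-up construction on spheres, and deduced \eqref{plus} for one such metric. The perturbation
argument used for Theorem~\ref{generic}(b) is due to Hermann \cite{Hermann}, who obtained density in
the $C^1$ topology. We make no claim about dimension five, nor about four-manifolds which have
harmonic spinors or satisfy $|W^+|\equiv|W^-|$.
\end{remark}

\section{The method of proof}

Our convention is $X\cdot X\cdot\psi=-|X|^2\psi$. We write $\la\,,\ra$ for the \emph{real part} of
the Hermitian product and $(\,,)$ for its integral over $M$. Put $q=\frac{2n}{n+1}$. We start from
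the variational description of the two invariants.

\begin{proposition}[\cite{A03,A09}]\label{var}
The number $\lmin^\pm(M,[g],\sigma)$ is the infimum of
\[
J(\psi)=\frac{\|D\psi\|_q^2}{|(D\psi,\psi)|}
\]
over all smooth spinors with $\pm(D\psi,\psi)>0$.
\end{proposition}

We first construct $\alpha$ and prove \eqref{anomaly}. We then evaluate $J$ on concentrating spinors.

\subsection{Normal gauges}

A \emph{normal gauge} at $p\in M$ consists of geodesic normal coordinates $x$, together with an
orthonormal frame $(e_i)$ and a spinor frame which are parallel along the rays from $p$. Spinors
become $\Sigma_pM$-valued functions, and $e_i$ acts by a constant matrix $\gamma_i$. We write $r=|x|$,
let $x$ act as $x^i\gamma_i$, and denote antisymmetrized products by $\gamma_{ij\dots k}$. Repeated
indices are summed.

Write $e_i=b_{ij}\partial_j$ with $b=I+\beta$. The Jacobi equation gives
\[
(b^T)^{-1}=I-\tfrac16\mathcal R-\tfrac1{12}\mathcal R'+\tfrac1{120}\mathcal R^2
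-\tfrac1{40}\mathcal R''+O(r^5),
\]
where $\mathcal R$, $\mathcal R'$, $\mathcal R''$ are the symmetric matrices $R(\cdot,x)x$,
$(\nabla_xR)(\cdot,x)x$, $(\nabla^2_{x,x}R)(\cdot,x)x$ at $p$. With the Gauss lemma we get
\begin{equation}\label{beta}
\beta x=\beta^Tx=0,\qquad \beta=\tfrac16\mathcal R+O(r^3),\qquad \beta-\beta^T=O(r^5).
\end{equation}
The spin connection is $\nabla_{e_i}=e_i+\frac14g(\nabla_{e_i}e_j,e_k)\gamma_j\gamma_k$. Separating
Clifford degrees one and three,
\begin{equation}\label{Dloc}
D=\gamma_ib_{ij}\partial_j+Z+\Theta,\qquad Z=\tfrac12\diver(e_i)\,\gamma_i,\qquad
\Theta=\tfrac14\,b_{il}(\partial_lb_{jm})(b^{-1})_{mk}\,\gamma_{ijk}.
\end{equation}

Let $u$ be an auxiliary function. Give $\nabla^kR(p)$ the weight $k+2$, and give $\nabla^ku(p)$,
$k\ge1$, the weight $k$. An \emph{odd local expression of weight $w$} is a universal
$O(n)$-equivariant polynomial in these tensors, homogeneous of weight $w$, with values in the odd
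part of the real Clifford algebra of $T_pM$. We use the same words for functions of $x$ whose
dependence on these tensors is of this kind, with $O(n)$ acting on $x$ as well. The mean of such a
function over the unit sphere is an odd local expression of the same weight.

\begin{lemma}\label{skew}
If $n\le4$, an odd local expression of weight at most $3$ which does not depend on $x$ acts on
$\Sigma_pM$ as a skew-adjoint endomorphism.
\end{lemma}

\begin{proof}
The odd part of the Clifford algebra is $\Lambda^1\oplus\Lambda^3$, and vectors are skew-adjoint. So
it suffices to show that the $\Lambda^3$-component vanishes. By Weyl's theorem on the invariants of
$O(n)$, this component is a combination of terms obtained from a monomial by contracting pairs of
indices and antisymmetrizing three remaining ones. The number of indices of a monomial has the parity
of its weight, and the only monomial of weight one is $du$. This leaves
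\[
du\otimes du\otimes du,\qquad du\otimes\nabla^2u,\qquad\nabla^3u,\qquad du\otimes R,\qquad\nabla R.
\]
The first three are symmetric in a pair of indices. In the last two, exactly one contraction is made.
If it is made inside $R$, we obtain zero or a Ricci tensor, which is symmetric. Otherwise three
indices of $R$ are antisymmetrized, and the first Bianchi identity gives zero.
\end{proof}

\subsection{The mass endomorphism of an arbitrary metric}

In this subsection $n\in\{3,4\}$ and $D$ is invertible. Let $G(x,y)$ be the kernel of $D^{-1}$ and
$k_t(x,y)$ that of $De^{-tD^2}$. Then $k_t$ decays exponentially as $t\to\infty$, the endomorphism
$k_t(p,p)$ is self-adjoint, and $G(x,y)=\int_0^\infty k_t(x,y)\,dt$ for $x\ne y$.

\begin{proposition}\label{green}
\begin{enumerate}
\item[(i)] For $0<t\le1$ we have $|k_t(p,p)|\le Ct^{-1/2}$, uniformly in $p$. Hence
\[
\alpha(p)=\int_0^\infty k_t(p,p)\,dt
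\]
is a continuous field of self-adjoint endomorphisms of $\Sigma M$.
\item[(ii)] In a normal gauge at $p$, as $x\to0$,
\begin{equation}\label{Gexp}
G(x,p)=\sum_{w=0}^{n-1}G_w(x)+\alpha(p)+o(1),\qquad G_0(x)=-\frac{x}{\omega_{n-1}r^n}.
\end{equation}
Here $G_w$ is smooth for $x\neq0$, homogeneous of degree $w+1-n$, and an odd local expression of
weight $w$.
\item[(iii)] If $\tilde g=e^{2u}g$, then $\tilde\alpha=e^{-(n-1)u}\alpha$ under the usual isometry of
spinor bundles.
\end{enumerate}
\end{proposition}

\begin{proof}
As $t\to0$, the kernel of $e^{-tD^2}$ has the expansion
$(4\pi t)^{-n/2}e^{-r^2/4t}\sum_kt^k\Phi_k(x)$ with $\Phi_0(0)=1$. The expansion can be
differentiated and is uniform in $p$ \cite[Section 2.5]{BGV}. The transport equations show that the
Taylor term of degree $\ell$ of $\Phi_k$ is a universal equivariant polynomial of weight $2k+\ell$ in
the curvature, with values in the even Clifford algebra. Applying $D$ gives
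\[
k_t(x,p)\sim(4\pi t)^{-n/2}e^{-r^2/4t}\sum_{k\ge0}t^{k-1}U_k(x),\qquad
U_k=-\tfrac12\,x\,\Phi_k+D\Phi_{k-1},
\]
with $\Phi_{-1}=0$. The Taylor term $U_{k,\ell}$ of degree $\ell$ of $U_k$ is an odd local expression
of weight $2k+\ell-1$. Since $r^\ell e^{-r^2/4t}\le Ct^{\ell/2}$, we have for $t\le1$
\begin{equation}\label{kt}
k_t(x,p)=\sum_{2k+\ell\le n}(4\pi t)^{-n/2}\,t^{k-1}e^{-r^2/4t}\,U_{k,\ell}(x)+\kappa_t(x),
\qquad|\kappa_t(x)|\le Ct^{-1/2},
\end{equation}
where $\kappa_t$ is continuous in $x$.

The $U_{k,0}$ are the coefficients of the expansion of $k_t(p,p)$, so they are self-adjoint. For
$2k\le n$ their weight is at most $3$, so they are also skew-adjoint by Lemma~\ref{skew}. Hence they
vanish. Thus $k_t(p,p)=\kappa_t(0)$, which proves (i).

The remaining terms of the sum in \eqref{kt} have $\ell\ge1$ and therefore $2k<n$. For these,
\[
\int_0^1(4\pi t)^{-n/2}t^{k-1}e^{-r^2/4t}\,dt\;U_{k,\ell}(x)=c_k\,r^{2k-n}U_{k,\ell}(x)+O(r),
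\]
because the integral over $(0,\infty)$ equals $c_kr^{2k-n}$ and the integral over $(1,\infty)$ is
bounded. By dominated convergence, $\int_0^1\kappa_t(x)\,dt+\int_1^\infty k_t(x,p)\,dt$ tends to
$\alpha(p)$ as $x\to0$. This gives \eqref{Gexp} with
$G_w=\sum_{2k+\ell=w+1}c_kr^{2k-n}U_{k,\ell}$. The formula for $G_0$ follows from
$U_{0,1}=-\frac12x$ and $c_0=2/\omega_{n-1}$.

By (ii) and Lemma~\ref{skew}, $\alpha(p)$ is the self-adjoint part of the spherical mean of the term
of degree zero in the expansion of $G(\cdot,p)$. We use this description to prove (iii). For constant
$u$ the claim is a matter of scaling, so we may assume $u(p)=0$. The conformal covariance of $D$ gives
$\tilde G(\cdot,p)=e^{-(n-1)u/2}G(\cdot,p)$. In the normal gauges of $\tilde g$ and $g$ determined by
the same frame at $p$, this reads
\[
\tilde G(y,p)=e^{-\frac{n-1}2u(x(y))}\,S(y)\,G(x(y),p),
\]
where $x(y)=y+O(|y|^2)$, $S(y)\in\mathrm{Spin}(n)$ and $S(0)=1$. The maps $x(y)$ and $S(y)$ are
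obtained by solving the equations of geodesics and of parallel transport. Their Taylor terms of
degree $\ell$ are therefore universal equivariant polynomials in the jets of $u$ and $R$, of weight
$\ell-1$ and $\ell$ respectively, and those of $S$ lie in the even Clifford algebra. Insert
\eqref{Gexp} and expand in $y$. The term of degree zero of $\tilde G(y,p)$ is $\alpha(p)$ plus an odd
local expression of weight $n-1\le3$. The mean of the latter is skew-adjoint by Lemma~\ref{skew}.
Hence $\tilde\alpha(p)=\alpha(p)$.
\end{proof}

\begin{definition}
We call $\alpha$ the \emph{mass endomorphism} of $(M,g,\sigma)$.
\end{definition}

\begin{example}
If $g$ is flat near $p$, then $G_w=0$ for $w\ge1$, and $\omega_{n-1}\alpha(p)$ is the endomorphism of
\cite{AHM04,AHM06}.
\end{example}

\begin{remark}
In odd dimensions, and at points where $g$ is flat, the mass endomorphism is also a value of the
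analytically continued kernel of the complex powers of $D$. This is observed in \cite{AHM04} as a
consequence of work of Okikiolu \cite{Okikiolu}, and it suggested the definition above.
\end{remark}

\subsection{The divergence of the mass endomorphism}

Let $n=4$ and let $D$ be invertible. The chirality operator $\tau=-e_1e_2e_3e_4$ is a self-adjoint
involution which anticommutes with vectors and with $D$. It therefore anticommutes with $\alpha$, and
the spectrum of $\alpha(p)$ is symmetric about zero. For each vector $X$, the endomorphism $\tau X$ is
self-adjoint. We can thus define a continuous real vector field $j$ by
\[
g(j,X)=\tr(\tau\,X\,\alpha).
\]

\begin{proposition}\label{div}
Identity \eqref{anomaly} holds in the sense of distributions.
\end{proposition}

\begin{proof}
The smoothing operator $K_t=D^{-1}e^{-tD^2}=\int_t^\infty De^{-sD^2}ds$ commutes with $D$. By
Proposition~\ref{green}(i), its kernel on the diagonal converges uniformly to $\alpha$ as $t\to0$.
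Let $f\in C^\infty(M)$. The commutator $[D,f]$ is Clifford multiplication by $\nabla f$, so
\[
\int_Mg(j,\nabla f)\,v_g=\lim_{t\to0}\Tr\big(\tau\,(Df-fD)\,K_t\big).
\]
Since $\tau D=-D\tau$ and the trace is cyclic, $\Tr(\tau DfK_t)=-\Tr(\tau fK_tD)$. Consequently
\[
\Tr\big(\tau\,(Df-fD)\,K_t\big)=-2\Tr\big(\tau f\,e^{-tD^2}\big).
\]
The local index theorem \cite[Theorem 4.1]{BGV} states that
$\tr\big(\tau e^{-tD^2}(x,x)\big)v_g$ converges uniformly to the $\widehat A$-form
$-\frac1{24}p_1(g)$. Hence $\int_Mg(j,\nabla f)\,v_g=\frac1{12}\int_Mf\,p_1(g)$, which is
\eqref{anomaly}.
\end{proof}

\subsection{The test spinors}\label{test}

Let now $n\ge3$ be arbitrary. Fix $p\in M$ and a unit spinor $a\in\Sigma_pM$. By
\cite[Theorem 5.1]{LP}, after a conformal change we may assume that $\det(g_{ij})=1+O(r^5)$ in a
normal gauge at $p$. Equivalently, $\log\det(I+\beta)=O(r^5)$. In degree two this says that
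$\mathrm{Ric}(p)=0$. So the quadratic part of $\beta$ is
\[
B_{ij}=\tfrac16W_{ikjl}\,x^kx^l ,
\]
and $\partial_jB_{ij}=0$. Together with \eqref{beta} and \eqref{Dloc}, this gives
\begin{equation}\label{orders}
\begin{gathered}
-\beta_{ij}\gamma_i\gamma_j=\tfrac12|B|^2+O(r^5),\qquad Z=O(r^2),\\
\Theta=\Theta_3+O(r^4),\qquad\Theta_3=-\tfrac14(\partial_iB_{jm})B_{mk}\,\gamma_{ijk}.
\end{gathered}
\end{equation}
For the last line, note that the terms $\partial_i\beta_{jk}$ and $\beta_{il}\partial_l\beta_{jk}$
are symmetric in $j,k$ up to $O(r^4)$.

Let $\eta$ be a radial cut-off function, supported in the chart and equal to $1$ near $p$. For small
real $\ep$, of either sign, put $\rho=(\ep^2+r^2)^{1/2}$ and
\[
\Psi_\ep=\rho^{-n}(\ep-x)\,a,\qquad\psi_\ep=\eta\,\Psi_\ep,\qquad
\phi_\ep=\frac{n\ep}{\rho^2}\,\psi_\ep .
\]
For $\ep\ne0$, $\Psi_\ep$ is the stereographic image of a Killing spinor, as in \cite{AHM04}. It
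satisfies $|\Psi_\ep|=\rho^{1-n}$ and $\gamma_i\partial_i\Psi_\ep=n\ep\rho^{-2}\Psi_\ep$. Since
$\beta x=0$, formula \eqref{Dloc} gives
\[
D\psi_\ep=\phi_\ep+E_\ep,\qquad
E_\ep=\nabla\eta\cdot\Psi_\ep+\eta\,(Z+\Theta)\Psi_\ep-\eta\,\rho^{-n}\beta_{ij}\gamma_i\gamma_j\,a .
\]
For $\ep=0$ these formulas hold away from $p$. The vectors $\nabla\eta$ and $Z$ are skew-adjoint and
do not contribute to $\la E_\ep,\psi_\ep\ra$. So \eqref{orders} yields
\begin{align}
|E_\ep|&\le C\rho^{3-n},\label{Ebound}\\
\la E_\ep,\psi_\ep\ra&=\eta^2\rho^{-2n}\Big(\frac\ep2|B|^2+
\big\la\Theta_3(\ep-x)a,(\ep-x)a\big\ra+O(\rho^6)\Big).\label{Epsi}
\end{align}

Let $\Pi$ be the $L^2$-projection onto $\ker D$. Let $D^{-1}$ denote the inverse of $D$ on the
orthogonal complement of $\ker D$, extended by zero on $\ker D$. For $\ep\ne0$ our test spinor is the
smooth spinor
\[
\chi_\ep=\psi_\ep-D^{-1}E_\ep .
\]
The correction does the work of the Green function which is glued in by hand in \cite{AHM04}. By
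self-adjointness,
\begin{equation}\label{master}
\begin{aligned}
D\chi_\ep&=\phi_\ep+\Pi E_\ep,\\
(D\chi_\ep,\chi_\ep)&=(\phi_\ep,\psi_\ep)-(E_\ep,\psi_\ep)+(E_\ep,D^{-1}E_\ep)
+2(\Pi E_\ep,\psi_\ep).
\end{aligned}
\end{equation}
Put $I_n=\int_{\mathbb R^n}(1+r^2)^{-n}dx=2^{-n}\omega_n$, so that $nI_n^{1/n}=\Lambda_n$. Both
$\la\phi_\ep,\psi_\ep\ra$ and $|\phi_\ep|^q$ are multiples of $\rho^{-2n}$ near $p$, and
$v_g=(1+O(r^5))\,dx$. For $n\ne5$ and $N=\min(n,5)$ we therefore have
\begin{equation}\label{leading}
\begin{aligned}
(\phi_\ep,\psi_\ep)&=\sgn(\ep)\,nI_n|\ep|^{1-n}\big(1+O(|\ep|^N)\big),\\
\|\phi_\ep\|_q^2&=\Lambda_n\,nI_n|\ep|^{1-n}\big(1+O(|\ep|^N)\big).
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{main}}

\begin{proposition}\label{mass}
Let $n\in\{3,4\}$ and let $D$ be invertible. If $\alpha(p)$ has a positive (resp.\ negative)
eigenvalue for some $p\in M$, then \eqref{plus} (resp.\ \eqref{minus}) holds.
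\end{proposition}

\begin{proof}
By Proposition~\ref{green}(iii) the hypothesis is conformally invariant, so we may work in the gauge
of Subsection~\ref{test}. By \eqref{Ebound} and \eqref{Epsi},
\[
|E_\ep|^2\le Cr^{6-2n},\qquad|\la E_\ep,\psi_\ep\ra|\le Cr^{5-2n}.
\]
Both bounds are integrable because $n\le4$. As $\ep\to0$, dominated convergence gives $E_\ep\to E_0$
in $L^2$ and
\begin{equation}\label{mu}
(E_\ep,D^{-1}E_\ep)-(E_\ep,\psi_\ep)\longrightarrow
\mu:=(E_0,D^{-1}E_0)-\int_M\la E_0,\psi_0\ra\,v_g .
\end{equation}

We claim that
\begin{equation}\label{mualpha}
\mu=\omega_{n-1}^2\la\alpha(p)a,a\ra .
\end{equation}
Let $B_r$ be the ball of radius $r$ about $p$, and let $\nu=-x/r$ be the outer unit normal of
$M\setminus B_r$. For small $r$ we have $\psi_0=-xa/r^n$, hence $\nu\cdot\psi_0=-r^{1-n}a$. Green's
formula on $M\setminus B_r$ reads
\[
\int_{M\setminus B_r}\big(\la D\zeta,\zeta'\ra-\la\zeta,D\zeta'\ra\big)
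=\int_{\partial B_r}\la\nu\cdot\zeta,\zeta'\ra .
\]
Letting $r\to0$ with $\zeta=\psi_0$ shows that $D\psi_0=\omega_{n-1}a\,\delta_p+E_0$ as distributions.
The spinor $\xi=-D^{-1}E_0$ is smooth away from $p$, and it follows that
\[
\psi_0+\xi=\omega_{n-1}G(\cdot,p)\,a .
\]
This spinor is harmonic away from $p$. Using Green's formula again, together with
$\la\nu\cdot\xi,\xi\ra=0$, we find
\[
\mu=\lim_{r\to0}\int_{M\setminus B_r}\la D\xi,\psi_0+\xi\ra
=\lim_{r\to0}\int_{\partial B_r}\la\nu\cdot\xi,\psi_0\ra
=\lim_{r\to0}r^{1-n}\int_{\partial B_r}\la\xi,a\ra .
\]
By \eqref{Gexp}, near $p$,
\[
\xi=\omega_{n-1}\Big(\sum_{w=1}^{n-1}G_w+\alpha(p)+o(1)\Big)a .
\]
The area element of $\partial B_r$ is the Euclidean one times $1+O(r^5)$. The spherical means of the
$G_w$ are skew-adjoint by Lemma~\ref{skew}, so they do not contribute. This proves \eqref{mualpha}.

Here $\Pi=0$. Combining \eqref{master}, \eqref{leading}, \eqref{mu} and \eqref{mualpha}, we see that
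$(D\chi_\ep,\chi_\ep)$ has the sign of $\ep$ when $\ep$ is small, and that
\[
J(\chi_\ep)=\Lambda_n\Big(1-\sgn(\ep)\,\frac{\omega_{n-1}^2}{nI_n}\,
\la\alpha(p)a,a\ra\,|\ep|^{n-1}+o(|\ep|^{n-1})\Big).
\]
Take for $a$ an eigenvector with the given eigenvalue, and take $\ep$ small of the same sign. Then
$J(\chi_\ep)<\Lambda_n$, and Proposition~\ref{var} applies.
\end{proof}

Under the hypotheses of Theorem~\ref{main}, the right-hand side of \eqref{anomaly} is not
identically zero. By Proposition~\ref{div}, neither is $j$. So $\alpha(p)\ne0$ for some $p$. This
endomorphism is self-adjoint with symmetric spectrum, so it has eigenvalues of both signs.
Proposition~\ref{mass} gives \eqref{plus} and \eqref{minus}. The last assertion of the theorem
follows from Ammann's theorem recalled in the introduction. \qed

\subsection{Proof of Theorem \ref{generic}}

Identify the spinor bundles of different metrics as in \cite{BG}. For a fixed spinor $\psi$, the
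quantities $\|D\psi\|_q$ and $(D\psi,\psi)$ are then continuous functions of the metric in the $C^1$
topology. By Proposition~\ref{var}, the conditions \eqref{plus} and \eqref{minus} are open.

It remains to prove density. If $n=3$, or if $n=4$ and $\widehat A(M)=0$, the metrics with invertible
$D$ form an open and dense set \cite{Maier,ADH}. In dimension four, $\widehat A(M)$ is $-\frac18$
times the signature. So in both cases we may start from a metric $g$ with invertible $D$.

(a) Take normal coordinates at a point $p$, a cut-off function $\eta$ as above, and a nonzero
self-dual algebraic Weyl tensor $V$. The metrics
\[
(g_t)_{ij}=g_{ij}-\tfrac t3\,\eta\,V_{ikjl}\,x^kx^l
\]
have the same $1$-jet as $g$ at $p$, and their Weyl tensor at $p$ is $W+tV$. The polynomial
$|W^++tV|^2-|W^-|^2$ is not constant in $t$. So Theorem~\ref{main} applies to $g_t$ for all small
$t\ne0$.

(b) After a further small perturbation, the Cotton tensor of $g$ has no zero on some small ball $U$.
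Choose $p\notin\overline U$. All conditions are conformally invariant, so we may work in the gauge of
Subsection~\ref{test}, with $\eta=0$ on $U$. Let $h$ be a trace-free symmetric endomorphism field
with compact support in $U$, and put $g_t=g(e^{th}\cdot,\cdot)$. The volume form, $E_0$ and $\psi_0$
do not depend on $t$. By \cite{BG}, the derivative $\dot D$ at $t=0$ is
$-\frac12e_i\cdot\nabla_{h(e_i)}$ plus Clifford multiplication by a vector field. So \eqref{mu} gives
\[
\dot\mu=-(\dot D\xi,\xi)=\frac12\int_Ug(h,T)\,v_g,\qquad
T(X,Y)=\tfrac12\la X\cdot\nabla_Y\xi+Y\cdot\nabla_X\xi,\xi\ra .
\]
On $U$, the spinor $\xi=\omega_2G(\cdot,p)a$ is harmonic, so $T$ is trace-free there. By unique
continuation on $M\setminus\{p\}$, $\xi$ does not vanish identically on $U$.

Suppose that $\dot\mu=0$ for every $h$. Then $T=0$ on $U$, and we argue as in \cite{Hermann}. The
equations $D\xi=0$ and $T=0$ are conformally covariant. On the nonempty open set
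$U\cap\{\xi\ne0\}$, the spinor $\hat\xi=\xi/|\xi|$ therefore satisfies them for the metric
$|\xi|^2g$. In dimension three, a unit spinor satisfies $\nabla_X\hat\xi=A(X)\cdot\hat\xi$ for some
endomorphism field $A$. The equation $T=0$ says that the symmetric part of $A$ vanishes, and
$D\hat\xi=0$ then says that its skew part vanishes. So $\hat\xi$ is parallel, and $|\xi|^2g$ is
Ricci-flat, hence flat. This contradicts the choice of $U$.

Thus $\dot\mu\ne0$ for some $h$. By \eqref{mualpha}, the mass endomorphism of $g_t$ at $p$ is nonzero
for all small $t\ne0$. Proposition~\ref{mass} completes the proof. \qed

\subsection{Proof of Theorem \ref{high}}

Condition \eqref{crit} is conformally invariant, so we use the gauge of Subsection~\ref{test}. We
first show that only $(E_\ep,\psi_\ep)$ matters in \eqref{master}.

By elliptic regularity and the Sobolev embedding, $D^{-1}$ maps $L^q$ continuously into the dual
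space $L^{2n/(n-1)}$. Hence $|(E_\ep,D^{-1}E_\ep)|\le C\|E_\ep\|_q^2$. By \eqref{Ebound} this is
$O(1)$ for $n=6$, $O(|\log|\ep||^{2/q})$ for $n=7$, and $O(|\ep|^{7-n})$ for $n\ge8$. In all cases it
is $o(|\ep|^{5-n})$.

Next, $E_\ep$ and $\psi_\ep$ are bounded in $L^1$. So $\Pi E_\ep$ is uniformly bounded and
$(\Pi E_\ep,\psi_\ep)=O(1)$. Since $|\phi_\ep|^{q-1}\le Cr^{1-n}$, we also have
\[
\|D\chi_\ep\|_q^q\le\|\phi_\ep\|_q^q+C\int_M\big(|\phi_\ep|^{q-1}+1\big)v_g\le\|\phi_\ep\|_q^q+C .
\]
The quantity $\|\phi_\ep\|_q^q$ is of order $|\ep|^{q-n}$, and $n-q>4$ for $n\ge6$. Therefore
$\|D\chi_\ep\|_q^2\le\|\phi_\ep\|_q^2\,(1+o(\ep^4))$.

We now integrate \eqref{Epsi}. The error terms contribute $O(\int\rho^{6-2n})=o(|\ep|^{5-n})$, and the
terms which are odd in $x$ contribute nothing. For a three-form,
$x\Theta_3-\Theta_3x=2\,x\wedge\Theta_3$. So the even part of the two main terms in the bracket is
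\begin{equation}\label{even}
\frac\ep2\Big(|B|^2-\big\la x^l(\partial_iB_{jm})B_{mk}\,\gamma_{lijk}\,a,a\big\ra\Big).
\end{equation}
The mean of $x^ix^jx^kx^l$ over the unit sphere is
$c\,(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$ with $c=\frac1{n(n+2)}$.
Since $W$ is trace-free and $W_{ijkl}W_{ilkj}=\frac12\|W\|^2$, the mean of $|B|^2$ is
$\frac c{36}\cdot\frac32\|W\|^2$. By the first Bianchi identity:
\begin{itemize}
\item the part of $\partial_iB_{jm}$ which is antisymmetric in $i,j$ is
$\frac16\cdot\frac32W_{jims}x^s$;
\item the mean of $x^sx^lB_{mk}$ is $\frac c6(W_{mskl}+W_{mlks})$, and its part which is
antisymmetric in $k,l$ is $\frac c6\cdot\frac32W_{mskl}$.
\end{itemize}
Since $\gamma_{lijk}=-\gamma_{ijkl}$, the mean of $x^l(\partial_iB_{jm})B_{mk}\gamma_{lijk}$ is
$\frac c{36}\cdot\frac94P$, where
\[
P=W_{ijms}W_{klms}\,\gamma_{ijkl}.
\]
Squaring the skew-adjoint endomorphisms $W_{ijms}\gamma_i\gamma_j$ and summing over $m,s$ gives
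\[
\mathcal P(a):=\sum_{m,s}\big|W_{ijms}\gamma_i\gamma_j\,a\big|^2=2\|W\|^2-\la Pa,a\ra .
\]
So the mean of \eqref{even} over the unit sphere is
\[
\frac{c\,\ep}{96}\big(2\|W\|^2-3\la Pa,a\ra\big)
=\frac{c\,\ep}{96}\big(3\mathcal P(a)-4\|W\|^2\big).
\]
The integral $\int_{\mathbb R^n}r^4(1+r^2)^{-n}dx$ is finite. Hence, for a constant $C_n>0$,
\[
(E_\ep,\psi_\ep)=\sgn(\ep)\,C_n\big(3\mathcal P(a)-4\|W\|^2\big)|\ep|^{5-n}+o(|\ep|^{5-n}).
\]
With \eqref{master} and \eqref{leading}, we conclude that $(D\chi_\ep,\chi_\ep)$ has the sign of $\ep$
and that
\[
J(\chi_\ep)\le\Lambda_n\Big(1+\frac{C_n}{nI_n}\big(3\mathcal P(a)-4\|W\|^2\big)\ep^4+o(\ep^4)\Big).
\]
Under \eqref{crit}, the right-hand side is less than $\Lambda_n$ for small $\ep$ of either sign. This
proves \eqref{plus} and \eqref{minus}.

Finally, suppose that $R(p)\ne0$ and that a unit parallel spinor exists near $p$. Let $a$ be its value
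at $p$. The metric is Ricci-flat near $p$, so $W=R\ne0$ at $p$. The spinor curvature annihilates $a$,
so $\mathcal P(a)=0$. Hence \eqref{crit} holds. \qed

\begin{thebibliography}{99}

\bibitem{A03} B. Ammann, A spin-conformal lower bound of the first positive Dirac eigenvalue,
Differential Geom. Appl. 18 (2003), 21--32.

\bibitem{A09} B. Ammann, The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions,
Comm. Anal. Geom. 17 (2009), 429--479.

\bibitem{ADHH} B. Ammann, M. Dahl, A. Hermann, E. Humbert, Mass endomorphism, surgery and
perturbations, Ann. Inst. Fourier 64 (2014), 467--487.

\bibitem{ADH} B. Ammann, M. Dahl, E. Humbert, Surgery and harmonic spinors, Adv. Math. 220 (2009),
523--539.

\bibitem{AGHM} B. Ammann, J.-F. Grosjean, E. Humbert, B. Morel, A spinorial analogue of Aubin's
inequality, Math. Z. 260 (2008), 127--151.

\bibitem{AHM04} B. Ammann, E. Humbert, B. Morel, Un probl\`eme de type Yamabe sur les vari\'et\'es
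spinorielles compactes, C. R. Math. Acad. Sci. Paris 338 (2004), 929--934; corrected version,
arXiv:0705.2757.

\bibitem{AHM06} B. Ammann, E. Humbert, B. Morel, Mass endomorphism and spinorial Yamabe type problems
on conformally flat manifolds, Comm. Anal. Geom. 14 (2006), 163--182.

\bibitem{BS} C. B\"ar, A. Strohmaier, A rigorous geometric derivation of the chiral anomaly in curved
backgrounds, Comm. Math. Phys. 347 (2016), 703--721.

\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, Heat Kernels and Dirac Operators, Springer, 1992.

\bibitem{BG} J.-P. Bourguignon, P. Gauduchon, Spineurs, op\'erateurs de Dirac et variations de
m\'etriques, Comm. Math. Phys. 144 (1992), 581--599.

\bibitem{Fujikawa} K. Fujikawa, Path integral for gauge theories with fermions, Phys. Rev. D 21
(1980), 2848--2858.

\bibitem{Hermann} A. Hermann, Generic metrics and the mass endomorphism on spin three-manifolds,
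Ann. Global Anal. Geom. 37 (2010), 163--171.

\bibitem{Hijazi} O. Hijazi, A conformal lower bound for the smallest eigenvalue of the Dirac operator
and Killing spinors, Comm. Math. Phys. 104 (1986), 151--162.

\bibitem{IX} T. Isobe, T. Xu, Solutions of spinorial Yamabe-type problems on $S^m$: perturbations and
applications, arXiv:2304.02807.

\bibitem{LP} J. M. Lee, T. H. Parker, The Yamabe problem, Bull. Amer. Math. Soc. 17 (1987), 37--91.

\bibitem{Lott} J. Lott, Eigenvalue bounds for the Dirac operator, Pacific J. Math. 125 (1986),
117--126.

\bibitem{Maier} S. Maier, Generic metrics and connections on Spin- and Spin$^c$-manifolds,
Comm. Math. Phys. 188 (1997), 407--437.

\bibitem{Okikiolu} K. Okikiolu, Critical metrics for the determinant of the Laplacian in odd
dimensions, Ann. of Math. 153 (2001), 471--531.

\bibitem{SX} Y. Sire, T. Xu, On the B\"ar--Hijazi--Lott invariant for the Dirac operator and a
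spinorial proof of the Yamabe problem, arXiv:2112.03640.

\bibitem{WX} J. Wei, T. Xu, Noncompactness and a sharp dimension threshold for the spinorial Yamabe
equation, arXiv:2611.38828.

\end{thebibliography}
\end{document}
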